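\documentclass[twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\AP}{\overline{\operatorname{AP}}}
\newcommand{\Avor}{\overline{\operatorname{A}}_g^{\mathrm{Vor}}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\str}{\operatorname{Stratum}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\RT}{\Delta_{RT}}
\newcommand{\eps}{\varepsilon}

\title[Extra components by hand]{Extra components in the functorial
compactification of $A_g$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

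\begin{document}
\maketitle

\section*{}

The moduli space $A_g$ of principally polarized abelian varieties has a
functorial compactification $\AP_g$, constructed by Alexeev
\cite{Ale02}. Its points are triples $G\curvearrowright P\supset\Theta$:
a semiabelian variety, a projective variety on which it acts, and a
divisor. Its strata are indexed by periodic decompositions of real
vector spaces into lattice polytopes. The closure of $A_g$, called the
main component, meets only the strata of Delaunay decompositions. Its
normalization is the 2nd Voronoi compactification $\Avor$. As in
\cite{Ale01}, we call every other irreducible component an ET.

The main theorem of \cite{Ale01} says that ETs first occur for $g=4$,
and that there is just one in that dimension. Its proof depends on an
enumeration of all periodic decompositions of $\bR^4$. This note gives a
proof with no enumeration. A periodic triangulation of $\bZ^4$ has one
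edge direction in each nonzero class modulo $2$, and a single simplex
with its five neighbors already displays all fifteen. Comparing the
neighbors produces a quadratic form that controls the whole
triangulation. We work over $\bC$, and take up in turn:
\begin{enumerate}
\item What is proved and what was known.
\item How relations detect ETs.
\item How one simplex determines the edges.
\item Dimension 4 case by hand.
\item The shape of the ET.
\item ETs in higher dimensions.
\end{enumerate}

\section{What is proved and what was known}

\begin{thm}\label{thm:main}
The space $\AP_g$ is irreducible for $g\le3$, and $\AP_4$ has exactly
one ET. With its reduced structure, this ET is the quotient of
$\bP^1\times\bP^1$ by the group $\bZ_2\times\bZ_2$ generated by
$(s,t)\mapsto(t,s)$ and $(s,t)\mapsto(s^{-1},t^{-1})$. The quotient is
the quadric cone $\bP(1,1,2)$.
\end{thm}

\begin{thm}\label{thm:large}
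One has $\dim\AP_g<g!$ for $g\ge5$, and $\dim\AP_g>2^g$ for $g\ge6$.
\end{thm}

Theorem~\ref{thm:main} is \cite[Theorems 3.1 and 3.2]{Ale01} with one
correction. Alexeev also obtains $(\bP^1\times\bP^1)/(\bZ_2\times\bZ_2)$,
but identifies it with $\bP^2$. The plane is the quotient by the first
involution alone. The full quotient is singular at the image of
$(1,-1)$.

The proof in \cite{Ale01} quotes a computation of Alexeev and Erdahl,
which as far as we know is unpublished. The closest published work is
by Dutour Sikiri\'c and Garber \cite{DG20}. They show that a simplex of
a periodic triangulation of $\bZ^4$ is unimodular, find its possible
neighbors by an induction modulo $2^k$, and list the triangulations by a
computer search. They do not classify coarser decompositions. Lemmas
\ref{lem:refine}--\ref{lem:walls} below are their results, and our
proofs follow theirs, except that a short parity argument replaces the
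induction. Lemma~\ref{lem:edges} and Proposition~\ref{prop:three}
replace the search. The use of classes modulo $2$ goes back to Voronoi
\cite{Vor08}, and triangulating $D_4$ by choosing diagonals is also
classical, see \cite{DGr09}. We do not use Voronoi's classification of
quaternary forms.

Theorem~\ref{thm:large} is a supplement, and is not needed for
Theorem~\ref{thm:main}. It concerns the separate estimate
$2^g-g-3\le\dim\AP_g<g!$ stated for $g\ge5$ in
\cite[Theorem 3.3]{Ale01}. The proof of the lower bound there has a gap.
We recover the estimate except for the lower bound at $g=5$, which we
cannot decide.

\section{How relations detect ETs}

Let $X=\bZ^r$. A \emph{decomposition} $\Delta$ of rank $r$ is an
$X$-periodic face-to-face tiling of $X_\bR$ by polytopes with vertices
in $X$. By periodicity, the only lattice points of a cell are its
vertices. The \emph{carrier} of a point is the smallest cell containing
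it. We write $\Del(q)$ for the Delaunay decomposition of a positive
definite quadratic form $q$, and call $q(x)$ the \emph{norm} of $x$.

A \emph{relation} is a finite formal sum $\rho=\sum n_x[x]$ over
$x\in X$, with $n_x\in\bZ$, $\sum n_x=0$ and $\sum n_xx=0$. Let $\rho^+$
and $\rho^-$ be the sets of points with positive and negative
coefficients. Call $\rho$ \emph{flat} if its support lies in a cell of
$\Delta$. The support then lies in the carrier of the common weighted
barycenter of $\rho^+$ and $\rho^-$. Hence
\begin{equation}\label{eq:flat}
\text{if $\rho$ is flat, a cell containing $\rho^-$ also contains
$\rho^+$.}
\end{equation}

\begin{defn}
The abelian group $L(\Delta)$ is generated by the flat relations,
subject to two rules: translates are equal, and relations in a common
cell add as formal sums. A quadratic form $q$ defines a homomorphism
$L(\Delta)\to\bR$ by $q(\rho)=\sum n_xq(x)$. We say that $\Delta$ is
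\emph{tame} if it is Delaunay and no nonzero element of $L(\Delta)$ is
killed by all forms.
\end{defn}

The space $\Hom(L(\Delta),\bR)$ is the $H^0(\Delta,\widehat{\mathbb L})$
of \cite{Ale01}. We use the following general facts, which hold for all
$g$ \cite[\S5]{Ale02}; see also the summary in \cite[\S5]{Ale06}.

\begin{itemize}
\item[(A)] $\AP_g$ is the disjoint union of strata $\str[\Delta]$,
indexed by the $\GL(X)$-classes of decompositions of rank $r\le g$, and
\[
\dim\str[\Delta]=\tbinom{g+1}2-\tbinom{r+1}2+\rk L(\Delta).
\]
Suppose that the vertices of each cell affinely generate the lattice of
its span. Then the stratum is a finite quotient of a
$\Hom(L(\Delta),\bC^*)$-torsor over the irreducible moduli of extensions
of principally polarized abelian $(g-r)$-folds by $(\bC^*)^r$. In
particular, it is irreducible if $L(\Delta)$ is also torsion free.
\item[(B)] $\Avor$ is the normalization of the main component. The
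preimage of $\str[\Delta]$ in it is the toroidal stratum of the cone
$\{q:\Del(q)=\Delta\}$. Its codimension is the dimension of that cone.
\end{itemize}

\begin{exmp}[{\cite{Ale01}, \cite[5.13.1]{Ale02}}]
A \emph{hexad} is a set $Z=A\sqcup B$ that affinely generates $\bZ^4$,
where $A$ and $B$ are triples with the same barycenter $o$. Hexads are
all equivalent under affine automorphisms of the lattice. The convex
hull $C$ of $Z$ has nine facets, the tetrahedra obtained by omitting a
point of $A$ and a point of $B$. So all fifteen pairs in $Z$ are edges,
and $-C$ is not a translate of $C$. There are two triangulations of $C$.
One contains the triangle $A$ and has inner tetrahedra $A\cup\{b\}$,
$b\in B$. The other is obtained by exchanging $A$ and $B$.

Let $q_0$ be the form for which $A$ and $B$ are equilateral triangles in
orthogonal planes, with $q_0(z-o)=2$ for $z\in Z$. Their sides have
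norm~$6$, and the nine \emph{cross segments} from $A$ to $B$ have
norm~$4$. Put $\RT=\Del(q_0)$.

The polytope $C$ is a cell of $\RT$. Indeed, a lattice point has the
form $o+\sum m_a(a-o)+\sum n_b(b-o)$ with $\sum m_a+\sum n_b=1$. Each of
the two orthogonal components lies in a hexagonal lattice of minimal
norm $2$. If the total norm is at most $2$, one component vanishes, say
the second. Then $\sum m_a\equiv1\pmod 3$, and the point belongs to $A$.
\end{exmp}

The next two sections prove the combinatorial core of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:tame}
Every decomposition of rank at most $4$ is tame or is
$\GL(X)$-equivalent to a subdivision of $\RT$, possibly $\RT$ itself.
\end{thm}

\section{How one simplex determines the edges}

\begin{lem}\label{lem:refine}
Every decomposition is refined by a periodic triangulation.
\end{lem}

\begin{proof}
Lift the vertices of each cell by a generic form $q$ and project the
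lower hull. This is compatible with faces and translations. It gives
simplices provided that $q(\rho)\ne0$ for every flat relation of minimal
support. For such a $\rho$, some product of two affine functions is
nonzero at exactly one point of the support. So this condition holds
for generic $q$.
\end{proof}

From now on $T$ is a periodic triangulation of $X=\bZ^4$. We identify a
simplex with its set of vertices.

\begin{lem}\label{lem:unimodular}
The edges of any $4$-simplex $\sigma$ of $T$ generate $X$.
\end{lem}

\begin{proof}
Otherwise $X$ contains a vector $\sum\lambda_iv_i$ of prime order $p$
modulo the edge lattice, where $v_0,\dots,v_4$ are the vertices and
$\sum\lambda_i=0$. After taking a multiple and renumbering, the
fractional parts $f_i$ of the $\lambda_i$ satisfy $f_0=1/p$ and
$f_1\le\dots\le f_4\le1-1/p$. Put $h=\sum f_i\in\{1,2,3,4\}$ and
$s=f_0+\dots+f_{4-h}$. Then $s\le1$. This is clear for $h\neq2$, and for
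$h=2$ it follows from $f_1+f_2<1$. So
\[
x=(1-s)v_0+\sum_{i\le4-h}f_iv_i,\qquad
y=(1-s)v_0+\sum_{i>4-h}(1-f_i)v_i
\]
are points of $\sigma$ with $x-y\in X$. Translation by $x-y$ takes the
carrier of $y$ to that of $x$. Hence $x-y$ is a difference of vertices
of $\sigma$. But its coefficient at $v_0$ is $1/p$.
\end{proof}

If two edge vectors of $T$ are congruent modulo $2X$, suitable
translates of the edges have the same midpoint, and so coincide. Thus
\begin{equation}\label{eq:parity}
\text{edge vectors congruent modulo $2X$ are equal up to sign.}
\end{equation}
Fix a $4$-simplex $\sigma$. Write the vectors of $X$ as integer
combinations of its vertices with coefficient sum $0$. The edges of
$\sigma$ occupy ten of the fifteen nonzero classes of $X/2X$. In each of
the other five, the coefficient is even at a single vertex $i$. Let
$w_i$ denote the edge vector of $T$ in that class, up to sign, if there
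is one. We abbreviate $\pm(a+b-c-d)$ to $(ab|cd)$.

A \emph{wall} is a $3$-simplex of $T$. For $v\in\sigma$, let $v'$ be the
new vertex of the simplex across the wall opposite $v$.

\begin{lem}\label{lem:walls}
The vertices of this wall can be named $a,b,c,d$ so that one of the
following holds.
\begin{itemize}
\item[(S)] $v+v'=a+b$, with $w_c=(ab|vd)$ and $w_d=(ab|vc)$.
\item[(H)] $v+v'+d=a+b+c$, with $w_a=(bc|vd)$, $w_b=(ac|vd)$,
$w_c=(ab|vd)$ and $w_d=\pm(a+b+c-2d-v)$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:unimodular}, $v+v'=\sum n_uu$, where $u$ runs over the
wall, $n_u\in\bZ$ and $\sum n_u=2$. Each $v'-u$ is an edge vector. If
all $n_u$ were even, \eqref{eq:parity} would give $v'-u=u-v$ for all
four $u$, which is absurd. If only $n_a$ and $n_b$ are odd,
\eqref{eq:parity} gives $v'-a=\pm(b-v)$. The coefficient of $v$ fixes
the sign, and we get (S). If all $n_u$ are odd, then $w_i=\pm(v'-i)$ for
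each $i\ne v$.

In either case the wall opposite $v$ exhibits at least two vectors $w_i$
in which $v$ has coefficient $\pm1$. Now let all $n_u$ be odd, and apply
this remark to the wall opposite $u$. It gives an $i\ne u,v$ such that
$u$ has coefficient $\pm1$ in $w_i=\pm(v'-i)$. So every $n_u$ is $\pm1$,
and we get (H).
\end{proof}

We speak of \emph{square walls} and \emph{hexad walls}, and attach to a
wall $F$ the relation
\[
\rho_F=[v]+[v']-[a]-[b]\qquad\text{or}\qquad
\rho_F=[v]+[v']+[d]-[a]-[b]-[c].
\]

The \emph{standard} triangulation lives on $\bZ^5/\bZ(1,\dots,1)$. Its
simplices are the closed paths that take each of the steps
$e_1,\dots,e_5$ once. Crossing a wall exchanges two cyclically
consecutive steps. Recall also that $D_4$ is the lattice of vectors in
$\bZ^4$ with even coordinate sum. Its $24$ vectors of norm $2$ are the
\emph{roots}, and we call its $24$ vectors of norm $4$ \emph{long}.

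\begin{lem}\label{lem:edges}
Either $T$ is standard, or $X$ can be identified with $D_4$ so that the
edge vectors of $T$ are the roots and three pairs of long vectors.
\end{lem}

\begin{proof}
Call an edge $ab$ of $\sigma$ an \emph{axis} if $w_x=(ab|yz)$ for every
ordering $x,y,z$ of the other vertices.

Suppose that $ab$ is an axis. Place $a,b,x,y,z$ at
$e_1,-e_1,e_2,e_3,e_4$, whose differences generate $D_4$. The edges of
$\sigma$ and $w_x,w_y,w_z$ are the roots and $\pm2e_1$. Let $F$ be the
wall opposite $b$. If $a\in\rho_F^-$, Lemma~\ref{lem:walls} gives
$w_y=(ax|bz)$ for some ordering, which is false. So $w_a$ is $(xy|bz)$
for some ordering, or $\pm(x+y+z-2a-b)$. Both are long. Likewise $w_b$
is long, and all fifteen classes are filled.

Suppose that there is no axis. In case (H) the edge $vd$ is an axis, so
all walls of $\sigma$ are square. When $v+v'=a+b$, draw arrows from $v$
to $a$ and $b$. Then there is an arrow back from $a$ to $v$. Indeed,
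$a+a'=b+c$ would give $w_d=(bc|av)$, contrary to $w_d=(ab|vc)$, and
$a+a'=b+d$ fails in the same way. Finally, $a+a'=c+d$ would give
$w_v=(ab|cd)$ and make $ab$ an axis. So the arrows form a pentagon, and
$v_i'=v_{i-1}+v_{i+1}-v_i$ for a numbering of the vertices by $\bZ/5$.

Let $T_0$ be the standard triangulation with steps $v_i-v_{i-1}$. The
simplex $\sigma$ has the same neighbors in $T$ and $T_0$. They determine
all $w_i$, so $T$ and $T_0$ have the same edge vectors. Now take any
$4$-simplex common to $T$ and $T_0$, numbered along its path from any
vertex. Computing in $T_0$, and writing $i$ for $v_i$, we find
\[
w_1=(03|24),\quad w_2=(03|14),\quad w_3=(02|14),\quad w_4=(02|13).
\]
No coefficient $2$ occurs, so the wall opposite $v_0$ is square in $T$.
In (S), $v$ is paired with $d$ in $w_c$ and with $c$ in $w_d$. This
forces $\{c,d\}=\{v_2,v_3\}$, as in $T_0$. Thus the neighbors of a
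common simplex are common, and $T=T_0$.
\end{proof}

\section{Dimension 4 case by hand}

Let $T$ refine $\Delta$. A wall is \emph{erased} if its two simplices
lie in the same cell of $\Delta$. By \eqref{eq:flat}, $F$ is erased
exactly when $\rho_F$ is flat.

The function that is affine on the simplices of $T$ and equals $q$ on
$X$ bends across $F$ by the amount $q(\rho_F)$. Since convexity is a
local property, one has the classical criterion \cite{Vor08, Del34}: a
positive definite $q$ satisfies $q(\rho_F)\ge0$ for all $F$ if and only
if $T$ refines $\Del(q)$. Moreover, $\Delta=\Del(q)$ if and only if
$q(\rho_F)$ is zero on the erased walls and positive on the others. In
this last statement $q$ is automatically positive definite, because the
domains of linearity are bounded.

For a square wall, $2q(\rho_F)=q(v-v')-q(a-b)$. For the relation $\rho$
of a hexad, let $\alpha$ and $\beta$ be the sums of the norms of the
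sides of $\rho^-$ and of $\rho^+$. Expanding about the barycenter gives
\begin{equation}\label{eq:hexad}
3q(\rho)=\beta-\alpha,\qquad
\sum q(\text{cross segments})=\alpha+\beta .
\end{equation}
For a hexad wall, the sides of $\rho_F^-$ and the nine cross segments
are edges of $T$.

Return to $Z$ and $q_0$. Consider a hexad whose cross segments and sides
of $\rho^-$ are differences of points of $Z$. Then $\alpha\le18$ and
$\alpha+\beta\ge36$, and so
\begin{equation}\label{eq:18}
\alpha\le18\le\beta,\quad
\text{with $\beta=18$ only for translates of $\pm Z$.}
\end{equation}
Indeed, $\beta=18$ forces $\alpha=18$, so $\rho^-$ is a translate of
$\pm A$ or $\pm B$. It lies on the empty sphere around a translate of
$\pm C$. Since $q_0(\rho)=0$, so does $\rho^+$.

\begin{lem}\label{lem:RT}
If the differences of points of $Z$ are edge vectors of $T$, then $T$
refines $\RT$. The maximal cells of $\RT$ are the translates of $\pm C$
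and simplices.
\end{lem}

\begin{proof}
By \eqref{eq:parity}, every edge of $T$ is a translate of an edge of
$C$, and hence a cell of $\Del(q_0)$. So $q_0(\rho_F)>0$ for square
walls. For hexad walls, \eqref{eq:hexad} and \eqref{eq:18} give
$q_0(\rho_F)\ge0$, with equality only inside translates of $\pm C$. This
proves the first claim. For the second, apply the same argument to any
$T$ refining $\RT$.
\end{proof}

So $\RT$ has nine subdivisions, four of which are triangulations. The
triangulations containing $A$ and $-B$, or $B$ and $-A$, will be called
\emph{twisted}. The other two are symmetric under $x\mapsto-x$.

\begin{prop}\label{prop:three}
Up to equivalence, $T$ is standard, or refines the Delaunay
decomposition of $D_4$, or is twisted.
\end{prop}

\begin{proof}
Assume that $T$ is not standard, and let $q$ be the $D_4$ norm of
Lemma~\ref{lem:edges}. For a square wall, $v-v'\equiv a-b$ modulo $2X$,
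so their norms agree modulo $4$. As $q(a-b)\le4$, we get
$q(\rho_F)\ge0$. We are therefore done unless some hexad wall has
$\beta<\alpha$.

For such a wall put $B=\rho_F^-$ and $A=\rho_F^+$. From
$\alpha+\beta\ge18$ we get $\alpha>9$, so two sides of $B$ are long.
Long vectors have even inner products, so the third side is long too.
This uses up the long edges. The cross segments are then roots, so
$\beta=18-12=6$, and the sides of $A$ are roots. By Lemma~\ref{lem:RT},
$T$ refines the decomposition $\RT$ of this hexad.

If $T$ is not twisted, it contains $\pm B$ and neither of $\pm A$.
Transport $q$ by an automorphism exchanging $A$ and $B$. We get a second
$D_4$ norm $q'$ as in Lemma~\ref{lem:edges}, whose long edges are the
sides of $A$. By the above, a wall with $q'(\rho_F)<0$ would contain a
translate of $\pm A$. Hence $T$ refines $\Del(q')$.
\end{proof}

\begin{lem}\label{lem:criterion}
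Let $\rho_1,\dots,\rho_{10}$ be relations such that the $q(\rho_i)$ are
coordinates on the space of forms. Suppose that each wall $F$ has a set
of indices $I$ such that:
\begin{itemize}
\item[(i)] $q(\rho_F)=\sum_{i\in I}q(\rho_i)$ for all $q$;
\item[(ii)] $\rho_F$ is flat if and only if all $\rho_i$, $i\in I$, are
flat, and then $\rho_F=\sum_{i\in I}\rho_i$ in $L(\Delta)$.
\end{itemize}
Then $\Delta$ is tame.
\end{lem}

\begin{proof}
Choose $q$ with $q(\rho_i)=0$ for flat $\rho_i$ and $q(\rho_i)=1$
otherwise. Then $\Delta=\Del(q)$. The simplices in a cell are connected
through erased walls, and each $\rho_F$ expresses a new vertex in terms
of the previous simplex. So the flat $\rho_F$ generate $L(\Delta)$.
Hence so do the flat $\rho_i$, and these are independent as functions
of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
First let $\Delta$ have rank $4$, and choose $T$ refining it.

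\smallskip\noindent\emph{Case 1: $T$ is standard.}
Every $\rho_F$ is a translate of one of the ten relations
$\rho_{ij}=[e_i]+[e_j]-[0]-[e_i+e_j]$. For $q=\sum c_{ij}(x_i-x_j)^2$ we
have $q(\rho_{ij})=2c_{ij}$. So Lemma~\ref{lem:criterion} applies.

\smallskip\noindent\emph{Case 2: $T$ refines the Delaunay decomposition
of $D_4$.}
That decomposition is the regular honeycomb of crosspolytopes
\cite{CS91}. They form three translation classes, whose diagonals are
the three classes modulo $2X$ of long vectors. Any five vertices of a
crosspolytope include a diagonal, and any two diagonals cross. So $T$
cuts each crosspolytope into eight simplices around one \emph{chosen}
diagonal. In particular $T=-T$.

In each crosspolytope, let $D$ be the formal sum of the ends of the
chosen diagonal, and put $\eps_\gamma=[x]+[y]-D$ for a diagonal
$\gamma=xy$. Up to translation there are nine nonzero $\eps_\gamma$.
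They are the relations of the walls inside the crosspolytopes.

The remaining walls, which we call \emph{outer}, are the tetrahedra of
the honeycomb. Those perpendicular to a given long vector are the
translates of a tetrahedron $F$ and of $-F$. Around a triangle $U$ of
the honeycomb lie three tetrahedra $F_i=U\cup\{p_i\}$ and three
crosspolytopes $K_i$, one of each class. For $\{i,j,k\}=\{1,2,3\}$, the
cell $K_i$ has facets $F_j$ and $F_k$, and its diagonal $p_jp_k$ is
perpendicular to $F_i$. All this is visible for $U=\{e_1,e_2,e_3\}$ in
$e_1+D_4$, where the $p_i$ are $e_4$, $-e_4$ and $e_1+e_2+e_3$. Writing
$[U]=\sum_{u\in U}[u]$, we have
\[
\rho_{F_i}=D_j+D_k-[p_i]-[U].
\]
This is a hexad relation exactly when $D_j$ and $D_k$ share their end in
$F_i$.

Call an outer wall \emph{special} if it is perpendicular to a chosen
diagonal. Given any outer wall, name it $F_3$, name either adjacent
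crosspolytope $K_1$, and let $p_3$ be the end of $D_1$ in $F_3$. Then
$D_1=[p_2]+[p_3]$, so $F_1$ is special, and
\begin{equation}\label{eq:split}
\rho_{F_3}=[p_2]+D_2-[U]=\rho_{F_1}+\eps_{p_1p_2}.
\end{equation}
\emph{The left side is flat if and only if both terms on the right are,
and then \eqref{eq:split} holds in $L(\Delta)$.} To see this, take a
cell $\delta\supset F_1$ of $\Delta$ and use \eqref{eq:flat}. If
$\rho_{F_3}$ is flat, $\delta$ contains $p_2$ and $D_2$. It then
contains the midpoint of $p_1p_2$, and hence the edge $D_3$. If both
terms on the right are flat, $\delta$ contains $D_2$ and $D_3$, and
hence $p_2$. Either way, all three relations are supported in $\delta$.

If $F_3$ is itself special, then $\rho_{F_3}=\rho_{F_1}$, for both
choices of $K_1$. So the relations of all special walls are translates
of a single relation $\omega$ and of its image $\bar\omega$ under
$x\mapsto-x$. A form killing all $\eps_\gamma$ is constant on each class
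of long vectors, and so is a multiple of the $D_4$ norm. That norm is
positive on $\omega$. Hence the nine $q(\eps_\gamma)$ and
$q(\omega)=q(\bar\omega)$ are coordinates. By
Lemma~\ref{lem:criterion}, $\Delta$ is tame provided that
\begin{equation}\label{eq:omega}
\text{$\omega$ is flat if and only if $\bar\omega$ is, and then
$\omega=\bar\omega$ in $L(\Delta)$.}
\end{equation}

If the special walls are square, $\bar\omega$ is a translate of
$\omega$, and \eqref{eq:omega} holds. Otherwise
$\omega=[p_1]+[p_2]+[p_3]-[U]$, and the three chosen diagonals are the
sides of the triangle $p_1p_2p_3$. By Lemma~\ref{lem:RT}, $T$ refines
the decomposition $\RT$ of this hexad, and the special walls lie inside
translates of $\pm C$. If only special walls are erased, $\Delta$ is a
subdivision of $\RT$.

If some other wall is erased, then some $\eps_\gamma\ne0$ is flat. Let
$F$ be an outer wall perpendicular to $\gamma$. Were $F$ a hexad wall,
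$\gamma$ would form a triangle with two chosen diagonals. Only one of
their sum and difference is long, so $\gamma$ would be the third chosen
diagonal. Hence $F$ is square, and $\rho_{-F}$ is a translate of
$\rho_F$. Apply \eqref{eq:split} to $F$ and to $-F$. Each of
$\omega,\bar\omega$ is flat exactly when $\rho_F$ is, and then equals
$\rho_F-\eps_\gamma$ in $L(\Delta)$. This proves \eqref{eq:omega}.

\smallskip\noindent\emph{Case 3: $T$ is twisted,} say with $A$ and $-B$.
Suppose that an inner wall of $C$ or $-C$ is erased. Then that polytope
lies in a cell of $\Delta$, and we may triangulate it and its translates
the other way. The new refinement is centrally symmetric, so Case 1 or 2
applies.

Suppose that none of the inner walls $A\cup\{b\}$ and $-(B\cup\{a\})$ is
erased. Let $\delta$ be the smallest cell of $\Delta$ containing an edge
$e$ of $T$. It is parallel to every inner wall that contains a translate
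of $e$. We claim that $\delta=e$. If $e$ is a cross segment $ab$, then
$\delta$ is parallel to the plane $oab$, which contains no other edge
direction of $T$. So $\delta=e$. If $e$ is a side of $A$, then $\delta$
lies in the plane of $A$. If $\delta\ne e$, then $T$ has triangles in
that plane on both sides of $e$. One of them is a translate of $-A$,
which is impossible. The sides of $-B$ are treated in the same way.

Now let $F$ be an erased wall. The midpoint of $vv'$ is the midpoint of
an edge of $T$. That edge is its carrier in $\Delta$, so it is $vv'$.
Thus $F$ is a hexad wall with $\beta\le18$, and by \eqref{eq:18} it is
an inner wall. This contradiction shows that $\Delta=T$.

\smallskip
Finally, let $\Delta$ have rank $r<4$, and let $\Delta'$ be its product
with the tiling of $\bR^{4-r}$ by unit cubes. The maximal cells of
$\Delta'$ are prisms, so it is not a subdivision of $\RT$, and hence it
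is tame. Restricting the form to $\bR^r$ shows that $\Delta$ is
Delaunay. Projection gives a left inverse of $L(\Delta)\to L(\Delta')$.
So $\Delta$ is tame.
\end{proof}

\section{The shape of the ET}

We now prove Theorem~\ref{thm:main}. Let $g\le4$. The hypothesis on
cells in (A) holds by Lemmas \ref{lem:refine} and~\ref{lem:unimodular},
applied to the product $\Delta'$ when $r<4$.

If $\Delta$ is tame, $L(\Delta)$ is torsion free, so $\str[\Delta]$ is
irreducible. The cone of $\Delta$ annihilates $L(\Delta)$, so its
dimension is at most $\binom{r+1}2-\rk L(\Delta)$. By (A) and (B), the
main component meets $\str[\Delta]$ in a closed subset of full
dimension, and therefore contains it. With Theorem~\ref{thm:tame}, this
settles $g\le3$. For $g=4$ it leaves only the subdivisions of $\RT$.

For each of them $L(\Delta)$ is free, with one generator for each of
$C,-C$ that is left uncut. So their strata are irreducible, of dimension
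$0$, $1$ or $2$. Every form takes the same value on the two generators
of $L(\RT)$. By the wall criterion, the cone of $\RT$ thus has
dimension~$9$. The main component therefore meets the surface
$\str[\RT]$ only in a curve.

Alexeev's construction of the triples of a given type \cite[\S5]{Ale02}
takes the following form here. Let $(s,t)\in S=\bP^1\times\bP^1$, and
take homogeneous coordinates $\xi_x$, $x\in X$. To each maximal simplex
of $\RT$ attach its coordinate $\bP^4$. To $C$ and $-C$ attach the
cubics
\[
\prod_{a\in A}\xi_a=s\prod_{b\in B}\xi_b,\qquad
\prod_{a\in A}\xi_{-a}=t\prod_{b\in B}\xi_{-b}
\]
in their coordinate spaces $\bP^5$, and do the same for all translates.
Let $\widetilde P$ be the union, $P=\widetilde P/X$ and
$\Theta=\{\sum\xi_x=0\}$. The pieces meet in coordinate subspaces that
do not move, so this is a flat family of triples over $S$. The cell $C$
is cut when $s\in\{0,\infty\}$, and $-C$ when $t\in\{0,\infty\}$. So the
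nine torus orbits of $S$ have the nine subdivisions as their types.

Conversely, a triple determines the cover $\widetilde P$, also over an
Artinian base \cite[\S4]{Ale02}. It determines the $\xi_x$ as well, up
to a common factor and a shift of indices, because they are the torus
eigencomponents of the equation of $\Theta$. Hence an isomorphism
between members of our family is a renumbering of the $\xi_x$ by an
affine automorphism of $X$, unique modulo translations. This
automorphism preserves the edge vectors, so by \eqref{eq:18} it takes
$Z$ to a translate of $\pm Z$. It therefore lies in the group $\Gamma$
generated by $x\mapsto-x$ and the permutations of $Z$ that preserve the
partition $\{A,B\}$. The $\xi_x$ in turn determine $(s,t)$.

So $[S/\Gamma]$ maps to the moduli stack by a proper monomorphism, that
is, by a closed embedding. In characteristic $0$, invariants of finite
groups are exact, and so $S/\Gamma$ embeds in $\AP_4$. By irreducibility
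and dimension, its image contains the strata of all subdivisions of
$\RT$. Hence $\AP_4$ has exactly two irreducible components, the main
one and $S/\Gamma$.

Permutations within $A$ and $B$ act trivially on $S$. The map
$x\mapsto-x$ exchanges $s$ and $t$, and exchanging $A$ with $B$ inverts
both. The quotient by the first involution is $\bP^2$, with coordinates
$(z_0:z_1:z_2)=(1:s+t:st)$. The second involution exchanges $z_0$ and
$z_2$. Its invariants are generated by $z_0+z_2$, $z_1$ and $z_0z_2$, so
$S/\Gamma\simeq\bP(1,1,2)$. \qed

\section{ETs in higher dimensions}

The lower bound in \cite[Theorem 3.3]{Ale01} is obtained by adding the
ranks of the groups of relations of the Delaunay cells of $D_g$. This is
legitimate when the cells are simplicial. For $g\ge5$, however, the
hemicubes of $D_g$ share facets that are $(g-1)$-dimensional hemicubes
and not simplices. The relations on those facets are counted twice. So
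other lattices are needed.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For the upper bound we repeat the argument of \cite{Ale01}. An
$r$-dimensional cell with $r+1+l$ vertices has normalized volume at
least $l+1$, so $\rk L(\Delta)<r!$. Now use (A), together with
$(g-1)!+\binom{g+1}2\le g!$ when $r<g$.

For the lower bound, by (A) it suffices to find, for each even $m\ge6$,
a decomposition of rank $m$ with $\rk L(\Delta)>2^{m+1}$. The lattice
$E_6^*$ has $80$ classes of Delaunay cells, each a free sum of three
triangles. The lattice $E_8$, already used in \cite{Ale01}, has $135$
classes of crosspolytopes, and its other cells are simplices. See
\cite{CS91} for both. All these cells are simplicial, and the ranks are
$80\cdot2>2^7$ and $135\cdot7>2^9$.

For $m\ge10$ take $\Delta=\Del(q)$, where
\begin{gather*}
X=\bigl\{(x,h)\in\bigl(\bZ^m/\bZ(1,\dots,1)\bigr)\times\bZ:
\textstyle\sum x_i\equiv h \bmod 2\bigr\},\\
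q=\sum_{i<j}c_{ij}(x_i-x_j)^2+2h^2 .
\end{gather*}
Here $c_{ij}=c_{ji}$ is $1$ if $\{i,j\}$ meets $\{1,2\}$, and $2$
otherwise. For an ordering $\pi$ of $1,\dots,m$, put
$y_{kl}=x_{\pi_k}-x_{\pi_l}$. The function
\[
f=\sum_{k<l}c_{\pi_k\pi_l}\,y_{kl}(y_{kl}-1)
+\sum_{k\text{ odd}}y_{k,k+1}+2h^2-3h
\]
differs from $q$ by a linear function. On $X$ it satisfies
$f\ge\sum_{k\text{ odd}}y_{k,k+1}^2+2h^2-3h\ge0$, because the last sum
has the parity of $h$. Its zeros on $X$ are the points
\[
v_k=(e_{\pi_1}+\dots+e_{\pi_k},\ k\bmod2),\qquad 0\le k<m,
\]
and, for odd $k$ with $c_{\pi_k\pi_{k+1}}=1$, the points $v_k'$ obtained
from $v_k$ by exchanging $\pi_k$ and $\pi_{k+1}$. These points span a
maximal cell $\delta_\pi$ of $\Delta$.

Let $\pi=(1,i,J,2,j,J')$, where $J$ and $J'$ are nonempty strings of
even length, and put $l=|J|+3$. Then $\delta_\pi$ has $m+2$ vertices,
and its relations are the multiples of
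\[
\rho=[v_1]+[v_1']-[v_0]-[v_2]-[v_l]-[v_l']+[v_{l-1}]+[v_{l+1}].
\]
This relation does not depend on the order within $J$ or $J'$. A facet
of $\delta_\pi$ containing its support omits one of the other vertices
$v_k$. Across that facet lies the cell obtained by exchanging $\pi_k$
and $\pi_{k+1}$ within $J$ or $J'$. So every maximal cell containing the
support is of this kind. It follows that there is a homomorphism
$L(\Delta)\to\bZ$ that sends $\rho$ to $1$ and kills the relations of
all cells containing no translate of its support.

The terms of $\rho$ at height $1$ determine $i$, $j$ and the set $J$,
even if $\rho$ is given only up to sign and translation. The reflection
$h\mapsto-h$ gives as many further relations. These are new, since their
upper pairs differ by $e_1+e_i$ and $e_2+e_j$ instead of $e_1-e_i$ and
$e_2-e_j$. Therefore
\[
\rk L(\Delta)\ge2(m-2)(m-3)(2^{m-5}-2)>2^{m+1}.\qedhere
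\]
\end{proof}

For $g=5$ the bound stated in \cite{Ale01} reads $\dim\AP_5\ge24$. We do
not know whether it is true.

\end{document}
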